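\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\N}{{\mathbb N}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\LL}{\textup{\textsf{L}}}
\newcommand{\E}{{}^2E}
\newcommand{\cat}{{}^\frown}
\newcommand{\pre}{\Omega_{\rm pre}}
\newcommand{\nxt}{\textup{\textsc{next}}}
\newcommand{\blk}{\textup{\textsc{block}}}
\newcommand{\den}{\textup{\textsc{denote}}}
\newcommand{\red}{\textup{\textsc{redenote}}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\cls}{\mathsf{close}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Sel}{\mathrm{Sel}}

\begin{document}

\title{Non-monotone Induction and Traces of Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

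\begin{abstract}
Normann characterised the functionals of type 3 that are Kleene computable in non-monotone induction as those defined by \emph{inductive procedures}, certain transfinite sequential strategies with a block structure. We give a short and self-contained proof. Each subcomputation is turned into a task that accumulates a set of integers, and the procedure records where the tasks begin and end. All the functions governing the procedure are then arithmetical.

The same device gives Gandy selection without stage comparison, and thereby a short proof of Normann's reflection theorem for the least ordinal not computable in non-monotone induction.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and history}
Any operator on sets of integers can be iterated from the empty set, keeping what has been generated, until nothing new appears. The classical theory of such inductions relates the closure ordinal to the logical form of the operator, see Richter and Aczel \cite{RA}. Normann \cite{N} took the map from an operator to its closure set as a functional $\ci$ of type 3, and studied Kleene computability relative to it. The motivation came from his work with Sanders, e.g.\ \cite{NS}, on functionals witnessing theorems such as the Heine--Borel theorem.

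The central result of \cite{N} describes computability in $\ci$ without reference to Kleene's schemes. An \emph{inductive procedure} evaluates $\Phi(F)$ through a well-ordered sequence of queries to $F$, interspersed with private notes, the LOG. The steps are grouped in nested blocks, and within each block they are given distinct integer names.

The hard part of the proof in \cite{N} is to pass from a computation to a procedure. The sequence of queries is defined by recursion over the schemes. Separate inductions then show that this is a procedure, that it is $\Pi^1_1$, that its next step is computable in $\E$, and that it has a suitable block structure. The last three use the recursion theorem for $\E$, since the state of the computation has to be reconstructed from the sequence.

We avoid the reconstruction by writing the state into the LOG. We also arrange that all subcomputations have the same form, and that those with a common parent have disjoint, non-empty sets as values. The least element of its value can then serve as the name of a subcomputation. The schemes are inspected only once, and this direction needs no recursion theorem.

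The concepts and the two main statements below are Normann's. So are the ideas of linearising a computation with the help of a LOG, of naming a stage of an induction by its least new element, and of evaluating blocks by nested inductions. Viewing a higher type computation as a tree of processes calling one another goes back to Kleene \cite{K62}, see also Lubarsky \cite{Lu} and Welch \cite{W}. The latter uses this view to shorten the proof of stage comparison at type 2. Listing a tree by opening and closing brackets is a textbook device.

\subsection{Overview and results}
We prove the following, where $(2)\Leftrightarrow(3)$ is \cite[Theorem 5.11]{N}. The two readings of the schemes are explained in Section \ref{s.kleene}.

\begin{theorem}\label{main}
For a total functional $\Phi$ of type 3, the following are equivalent.
\begin{enumerate}
\item $\Phi$ is computable in $\ci$ under the total reading of the schemes.
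\item $\Phi$ is computable in $\ci$ under the partial reading of the schemes.
\item $\Phi$ is defined by an inductive procedure.
\end{enumerate}
In \textup{(3)}, the functions $\nxt$, $\blk$, $\den$ and $\red$ governing the procedure can be chosen arithmetical.
\end{theorem}

Section \ref{s.def} contains the definitions, Section \ref{s.task} introduces tasks, and Section \ref{s.proof} proves Theorem \ref{main}. In Section \ref{s.sel}, which is not needed for that proof, we use tasks to obtain Gandy selection and the reflection theorem \cite[Theorem 3.7]{N}. No result of \cite{N} is assumed.

\section{Computations and procedures}\label{s.def}
\subsection{Kleene computability}\label{s.kleene}
We identify sets with their characteristic functions. An operator $\Gamma$ on subsets of $\N$ has the \emph{stages}
\[A_\beta=\bigcup_{\gamma<\beta}\bigl(A_\gamma\cup\Gamma(A_\gamma)\bigr),\]
and $\ci(\Gamma)$ is the first stage $A_\alpha$ with $\Gamma(A_\alpha)\subseteq A_\alpha$.

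Let $F:\N^\N\to\N$. We abbreviate $\{e\}(\ci,F,\vec f,\vec a)$ to $\{e\}(\vec f,\vec a)$, where $\vec f$ is a list of functions and $\vec a$ a list of integers. The index $e$ determines one of the following schemes, together with the data occurring in it.
\begin{itemize}
\item S1, S2, S3, S7: the value is $a_1+1$, a constant, $a_1$ and $f_1(a_1)$ respectively.
\item S4: $\{e\}(\vec f,\vec a)=\{e_1\}(\vec f,\{e_2\}(\vec f,\vec a),\vec a)$.
\item S6, S9: $\{e\}(\vec f,\vec a)=\{e'\}(\vec f',\vec a')$. In S6 the arguments are permuted. In S9 the first integer argument is removed and used as $e'$.
\item S8.2: $\{e\}(\vec f,\vec a)=F(\lambda n.\{e_1\}(\vec f,n,\vec a))$, provided that this argument is total.
\item S8.3: $\{e\}(\vec f,k,\vec a)=\ci(\Gamma)(k)$, where $\Gamma(A)=\{n:\{e_1\}(n\cat A,\vec f,\vec a)>0\}$.
\end{itemize}
As in \cite{N} we omit primitive recursion, S5. It could be included throughout by treating it like S9 at zero and like S4 at successors.

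In the \emph{total reading}, which is Kleene's, S8.3 requires $\{e_1\}(g,\vec f,\vec a)$ to be defined for every $g\in\N^\N$. In the \emph{partial reading} this is required only for $g=n\cat A_\beta$ with $n\in\N$ and $\beta\le\alpha$. A computation in the total reading is also one in the partial reading, so $(1)\Rightarrow(2)$ in Theorem \ref{main} is immediate.

We use the elementary closure properties of the schemes \cite{K59}, \cite[Chapter 5]{LN}: definition by cases, the recursion theorem, and the fact that a total computable object of type 1 or 2 may be substituted for an argument of a terminating computation. Their proofs, by translation of indices, apply to both readings. Recall that $\E$ decides whether $\exists n\,(f(n)>0)$, and that it computes all arithmetical functions.

\begin{lemma}[cf.\ {\cite[Lemmas 2.6 and 2.8]{N}}]\label{l.basic}
In the total reading, $\ci$ computes $\E$ and decides every $\Pi^1_1$ relation on integers and functions.
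\end{lemma}
\begin{proof}
If $\Gamma(A)=\{n:f(n)>0\text{ or }n+1\in A\}$, then $0\in\ci(\Gamma)$ exactly when $\exists n\,(f(n)>0)$. Given a tree on $\N$, let $\Gamma(A)$ be the set of nodes all of whose children are in $A$. The tree is well founded exactly when its root is in $\ci(\Gamma)$.
\end{proof}

\subsection{Inductive procedures}
We collect the definitions from \cite[Sections 4 and 5]{N}.

\begin{definition}\hspace*{2mm}
\begin{itemize}
\item[a)] A \emph{string} is a sequence of \emph{entries} $(f_\beta,a_\beta)\in\N^\N\times(\N\cup\{\ast\})$, indexed by the \emph{positions} $\beta$ below some countable ordinal. An entry with $a_\beta\in\N$ is a \emph{query} with \emph{answer} $a_\beta$. The other entries form the LOG. The string \emph{matches} $F$ if $F(f_\beta)=a_\beta$ for all its queries.
\item[b)] A \emph{procedure} $\Omega$ is a set of strings, called \emph{calculations}, each with an integer value. Any two distinct calculations must have a first common position where they differ, and there they must have the same function and different integer answers. $\Omega$ \emph{defines} $\Phi$ if each $F$ is matched by a calculation, necessarily unique, and its value is $\Phi(F)$.
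\item[c)] A \emph{code} for a string is an isomorphic copy $u=(D,\prec,\{(f_d,a_d)\}_{d\in D})$ with $D\subseteq\N$. Its length is $|u|$. We let $\pre$ be the set of all codes for initial segments, proper or not, of calculations.
\item[d)] In a \emph{d-procedure}, each calculation comes with a \emph{denotation}, an injection from its positions to $\N$. This singles out one code for the calculation. The d-procedure is $\Pi^1_1$ if the set of these codes, paired with the values, is $\Pi^1_1$.
\item[e)] Let $u\in\pre$. If $u$ codes a calculation, $\nxt(u)$ is its value. Otherwise $\nxt(u)$ gives the function in the following entry, and tells whether that entry is a query. A $\Pi^1_1$ d-procedure is \emph{tame} if $\pre$ is $\Pi^1_1$ and $\nxt$ is partially computable in $\E$.
\end{itemize}
\end{definition}

We identify a code with the set of G\"odel numbers of its true statements of the forms $d\preceq d'$, $f_d(n)=k$ and $a_d=a$. Then $\emptyset$ codes the empty string, end-extensions are supersets, and the union of a chain of end-extensions codes the limit. Being a code is a $\Pi^1_1$ property.

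\begin{definition}\label{d.block}
A \emph{blocking} of $\Omega$ assigns to each calculation $t$ a set of non-empty intervals $[\gamma,\delta)$ of positions, called \emph{blocks}, such that:
\begin{itemize}
\item[i)] $t$ itself is a block, any two blocks are disjoint or nested, and all chains of blocks are finite.
\end{itemize}
We say that $[\gamma,\delta)$ \emph{starts} at $\gamma$ and \emph{ends} at $\delta$. The \emph{level} of a block is the number of blocks properly containing it, and the smallest of these is its \emph{parent}. We also require:
\begin{itemize}
\item[ii)] If two calculations agree below $\gamma$, blocks of the same levels start at $\gamma$ in both. If two such blocks of one level agree until one of them ends, they end together.
\end{itemize}
The blocking is \emph{tame} if each block $s$ has an injection $d^s$ from its positions to $\N$, with $d^t$ the denotation of $t$, and there are three functions, partially computable in $\E$, that act as follows whenever $u$ codes an initial segment of a calculation $t$.
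\begin{itemize}
\item[iii)] $\blk(u)$ tells, for each $m$, whether a block of level $m$ starts at $|u|$ and whether one ends at $|u|$.
\item[iv)] If $t$ has the entry $(f,a)$ at $|u|$, then $\den(u,a)=d^s(|u|)$, where $s$ is the smallest block containing $|u|$.
\item[v)] If a block of level $m\geq1$ with parent $s$ ends at $|u|$, then $\red(u,m)$ gives $d^s$ on the part of $s$ lying in $u$.
\end{itemize}
An \emph{inductive procedure} is a tame d-procedure with a tame blocking.
\end{definition}

\begin{remark}
Condition ii) follows from iii). Condition v) is printed with $m>1$ in \cite{N}, but levels start at $0$, and the proof there applies it to every block that has a parent. If the empty string is a calculation, it is the only one and $\Phi$ is constant. We disregard this trivial case.
\end{remark}

\section{Computations as nested inductions}\label{s.task}
In this section $F$ is fixed and we use the partial reading. We replace computations by \emph{tasks}. A task has a set $X\subseteq\N$ as its \emph{memory}, initially empty. It works by calling other tasks and adding their values to $X$.

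There are two kinds of tasks, both coded as elements of $\N^\N$. The task $(i,e,\vec f,\vec a)$ is meant to have the value $\{\langle i,c\rangle\}$ when $\{e\}(\vec f,\vec a)=c$, and we call $i$ its \emph{tag}. The \emph{round} $(A,e_1,\vec f,\vec a)$ carries out one step, from the set $A$, of an induction in S8.3.

\begin{definition}
For a task $x$ and a set $X$ we define an \emph{instruction} $R(x,X)$ of one of the forms \emph{call} $y$, \emph{return} $Y$ and \emph{ask} $g$. For a task with tag $i$, \emph{output} $c$ is short for \emph{return} $\{\langle i,c\rangle\}$.
\begin{itemize}
\item[a)] For the tasks in the table below, let $X=\{\langle j,b_j\rangle:j<n\}$ with $n\le\omega$. Then $R(x,X)$ is call number $n$, counted from $0$, or the final instruction if $n$ is the total number of calls.
\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Task & Calls, in order & Final instruction\\ \hline
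S1--S3, S7 & none & output the value of the scheme\\
S4 & $(0,e_2,\vec f,\vec a)$, $(1,e_1,\vec f,b_0,\vec a)$ & output $b_1$\\
S6, S9 & $(0,e',\vec f',\vec a')$ & output $b_0$\\
S8.2 & $(n,e_1,\vec f,n,\vec a)$ for $n<\omega$ & ask $\lambda n.b_n$\\
round & $(n,e_1,n\cat A,\vec f,\vec a)$ for $n<\omega$ & return $B$
\end{tabular}
\end{center}
\begin{itemize}
\item[] Here $B=\{n+1:b_n>0\text{ and }n\notin A\}$ if this set is non-empty, and $B=\{0\}$ otherwise.
\item[b)] For $x=(i,e,\vec f,k,\vec a)$ under S8.3, put $A=\{n:n+1\in X\}$. If $0\notin X$, call the round $(A,e_1,\vec f,\vec a)$. If $0\in X$, output $A(k)$.
\item[c)] In all other cases, such as when $e$ is not an index, call $x$ itself.
\end{itemize}
\end{definition}

The function $R$ is arithmetical and does not depend on $F$.

\begin{definition}
We define inductively when a task $x$ \emph{terminates} with a \emph{value} $V(x)$. A \emph{run} of $x$ is a sequence $\{y_\xi\}_{\xi<\alpha}$ of terminating tasks such that, with
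\[X_\xi=\bigcup_{\eta<\xi}V(y_\eta),\]
$R(x,X_\xi)$ is \emph{call} $y_\xi$ for all $\xi<\alpha$. We say that $x$ \emph{reaches} the memories $X_\xi$ for $\xi\le\alpha$. If $R(x,X_\alpha)$ is \emph{return} $Y$, then $x$ terminates with value $Y$. If it is \emph{ask} $g$, then $x$ terminates with value $\{\langle i,F(g)\rangle\}$, where $i$ is its tag. In both cases the $y_\xi$ are the \emph{children} of $x$.
\end{definition}

By induction, values are unique, and of two runs of a task one extends the other. Each terminating task has an ordinal \emph{rank} exceeding the ranks of its children. In particular, a task that calls itself does not terminate.

\begin{lemma}\label{l.task}\hspace*{2mm}
\begin{itemize}
\item[a)] In every run, $V(y_\xi)$ is non-empty and disjoint from $X_\xi$.
\item[b)] $\{e\}(\vec f,\vec a)=c$ if and only if $(i,e,\vec f,\vec a)$ terminates with value $\{\langle i,c\rangle\}$.
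\end{itemize}
\end{lemma}
\begin{proof}
a) In the table, call number $n$ has tag $n$. So the memory keeps the form $\{\langle j,b_j\rangle:j<n\}$, and the call adds one new pair $\langle n,b_n\rangle$. Under S8.3 a call is made only when $0\notin X$, and its value is a non-empty subset of $\{0\}\cup\{n+1:n\notin A\}$.

b) Use induction on the computation in one direction and on the rank in the other. Except under S8.3, the calls are exactly the immediate subcomputations. Under S8.3, the round on $A$ calls the computations that determine $\Gamma(A)$. It replaces $A$ by $A\cup\Gamma(A)$ if this is larger, and otherwise it puts $0$ into the memory. Hence the rounds are made on the stages $A_0,\dots,A_\alpha$ of $\Gamma$, and the output is $A_\alpha(k)$.
\end{proof}

From now on we need not look at the individual schemes.

\section{The characterisation}\label{s.proof}
\subsection{From computations to procedures}
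We prove $(2)\Rightarrow(3)$. Let $\Phi(F)=\{e\}(\ci,F)$ for all $F$. By Lemma \ref{l.task} b), the task $x_0=(0,e)$ terminates for every $F$, with value $\{\langle0,\Phi(F)\rangle\}$.

Let $\opn(m,x)$ and $\cls(m,Y)$ be LOG entries $(h,\ast)$, where $h$ codes the word `open' or `close', the integer $m$, and the task $x$ or the set $Y$.

\begin{definition}
Let $x$ terminate relative to $F$, with children $\{y_\xi\}_{\xi<\alpha}$. By recursion on the rank, its \emph{trace at level} $m$ is the concatenation
\[T_m(x)=\opn(m,x)\;\;T_{m+1}(y_0)\cdots T_{m+1}(y_\xi)\cdots\;\;[\,(g,F(g))\,]\;\;\cls(m,V(x)),\]
where the query in brackets is present only if the final instruction is \emph{ask} $g$.

Put $t_F=T_0(x_0)$ and give it the value $\Phi(F)$. Let $\Omega$ consist of all the $t_F$. The \emph{blocks} of $t_F$ are the intervals occupied by the traces $T_m(x)$ in its construction.
\end{definition}

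By Lemma \ref{l.task} a), a task has countably many children. So $t_F$ is a string, and it matches $F$. The blocks satisfy Definition \ref{d.block} i), chains being finite because ranks decrease, and the block of $T_m(x)$ has level $m$.

All LOG entries strictly inside a block of level $m$ carry numbers greater than $m$. Thus we have the following rule, by which the blocks can be read off the string:
\begin{center}
$(\dagger)$\quad the block begun by $\opn(m,x)$ runs through the first later $\cls(m,Y)$.
\end{center}

\begin{lemma}\label{l.next}
There is an arithmetical function $\nxt$ such that for every $F$ and every code $u$ for an initial segment of $t_F$ the following holds. If $u$ codes $t_F$, then $\nxt(u)=\Phi(F)$. Otherwise $\nxt(u)$ gives the function in the entry of $t_F$ at $|u|$, and tells whether this entry is a query.
\end{lemma}
\begin{proof}
If $u$ is empty, the next entry is $\opn(0,x_0)$. If $u$ ends with $\cls(0,\{\langle0,c\rangle\})$, then $u$ codes $t_F$ and the value is $c$.

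In the remaining case, call an entry $\opn(m,x)$ of $u$ \emph{pending} if no $\cls(m,Y)$ follows it in $u$. By $(\dagger)$ this means that its block contains the position $|u|$. The first entry is pending, and there are only finitely many pending entries. Let $\opn(m,x)$ be the last one. What follows it in $u$ consists of the complete traces of the children $y_\eta$ of $x$ for $\eta$ below some $\xi$, and possibly the final query of $x$.

If $u$ ends with a query with answer $a$, the next entry is $\cls(m,\{\langle i,a\rangle\})$, where $i$ is the tag of $x$. Otherwise, the current memory of $x$ is
\[X_\xi=\bigcup\{Y:\cls(m+1,Y)\text{ occurs in $u$ after the last pending entry}\}.\]
The next entry is then $\opn(m+1,y)$, $\cls(m,Y)$ or a query with function $g$, according as $R(x,X_\xi)$ is \emph{call} $y$, \emph{return} $Y$ or \emph{ask} $g$.

This description does not mention $F$, and it quantifies only over integers. On arguments where it does not make sense, we give $\nxt$ a default value.
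\end{proof}

\begin{lemma}\label{l.ind}
$\Omega$ is an inductive procedure defining $\Phi$, and $\blk$, $\den$ and $\red$ are arithmetical.
\end{lemma}
\begin{proof}
\emph{$\Omega$ is a procedure.} By Lemma \ref{l.next}, $t_F$ is never a proper initial segment of $t_G$, and equal strings have equal values. If $t_F\neq t_G$, the lemma shows that at the first difference the functions agree and both entries are queries. Since $t_F$ matches $F$, the procedure defines $\Phi$.

\smallskip
\emph{$\pre$ is $\Pi^1_1$.} We claim that a code $u$ is in $\pre$ if and only if
\begin{itemize}
\item[-] queries in $u$ with the same function have the same answer, and
\item[-] each entry of $u$ is as prescribed by $\nxt$, applied to the part of $u$ before it.
\end{itemize}
These arithmetical conditions are clearly necessary. Conversely, by the first condition $u$ matches some total $F$. By the second condition, Lemma \ref{l.next} and induction along $u$, it codes an initial segment of $t_F$.

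\smallskip
\emph{Denotations.} Let the \emph{name} of a block with last entry $\cls(m,Y)$ be $\min Y$. By Lemma \ref{l.task} a), distinct blocks with the same parent have distinct names. For a position $\beta$ in a block $s$, let $s\supsetneq s_1\supsetneq\dots\supsetneq s_k$, with $k\ge0$, list the blocks within $s$ that contain $\beta$, and let $n_j$ be the name of $s_j$. Put
\[d^s(\beta)=\langle n_1,\dots,n_k,\kappa\rangle,\]
where $\kappa$ is $0$, $1$ or $2$ according as the entry at $\beta$ is an opening, a query or a closing. The names determine the smallest block containing $\beta$. That block has at most one entry of each kind outside its sub-blocks, so $d^s$ is injective.

We use $d^t$ as the denotation of the calculation $t$. By $(\dagger)$ it is arithmetical in any code for $t$. A pair $(u,c)$ represents a calculation with its denotation and value exactly when $u\in\pre$, $\nxt(u)$ is the value $c$, and each element of the domain of $u$ is the denotation of its own position. This is $\Pi^1_1$, so $\Omega$ is tame.

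\smallskip
\emph{The blocking is tame.} A block of level $m$ starts at $|u|$ exactly when $\nxt(u)$ prescribes some $\opn(m,x)$. One ends at $|u|$ exactly when $u$ has a last entry of the form $\cls(m,Y)$. This gives $\blk$. Next, $\den(u,a)=\langle\kappa\rangle$, with $\kappa$ read off $\nxt(u)$. Finally, suppose that a block with parent $s$ ends at $|u|$. Then $s$ begins with the last pending entry of $u$, and every proper sub-block of $s$ that meets $u$ lies wholly in $u$. These blocks and their names are visible in $u$ by $(\dagger)$, which gives $\red$.
\end{proof}

\subsection{From procedures to computations}
We prove $(3)\Rightarrow(1)$. Evaluating each block by an induction of its own is the plan outlined in \cite{N}. We include a test that makes the operators total, so that we can stay within Kleene's reading.

Let $\Omega$ be any inductive procedure defining $\Phi$, and let $t$ be the calculation matching $F$. Call $u$ \emph{good} if $u\in\pre$ and $u$ matches $F$. By Lemma \ref{l.basic}, this is decidable in $\ci$, uniformly in $F$. Any calculation other than $t$ departs from $t$ with an answer contradicting $F$. Hence the good codes are exactly the codes for initial segments of $t$.

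For codes $u$ and $X$, let $u+X$ code their concatenation, using even numbers for the first part and odd numbers for the second. By the recursion theorem there is a partial set-valued function $\Eval$, computable in $\ci$ and $F$ with an index independent of $F$, such that
\[\Eval(u,m)=\ci(\Gamma_{u,m})\]
whenever the right hand side is defined. Here $\Gamma_{u,m}(X)$ is given by the first of the following cases that applies, with $v=u+X$.
\begin{enumerate}
\item[(A)] If $X$ is not a code, or $v$ is not good, or a block of level $m$ ends at an ordinal in $(|u|,|v|]$, return $X$.
\item[(B)] If a block of level $m+1$ starts at $|v|$, form $w=v+\Eval(v,m+1)$. Return the part of $w$ after $u$, renumbered by $\red(w,m+1)$.
\item[(C)] Otherwise, take the function $f$ given by $\nxt(v)$. Let $a=F(f)$ if a query is due, and $a=\ast$ if not. Return $X$ with the entry $(f,a)$ appended under the number $\den(v,a)$. (If this number is already in use, return $X$.)
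\end{enumerate}
The third test in (A) is made only when $v$ is good. It applies $\blk$ to the countably many initial segments of $v$, so $\E$ can carry it out.

For a block $s=[\gamma,\delta)$ of $t$ and $\gamma\le\beta\le\delta$, let $X^s_\beta$ be the code for the part of $t$ in $[\gamma,\beta)$, with the positions numbered by $d^s$. Since $d^s$ is injective, these are codes. They increase strictly and continuously with $\beta$, starting from $\emptyset$.

\begin{lemma}\label{l.eval}
Let $s=[\gamma,\delta)$ be a block of level $m$ in $t$, and let $u$ be good with $|u|=\gamma$. Then $\Gamma_{u,m}$ is total and $\Eval(u,m)=X^s_\delta$.
\end{lemma}
\begin{proof}
As chains of blocks are finite, we may assume the lemma for all blocks properly contained in $s$.

\smallskip
\emph{Totality.} Distinct blocks of level $m$ are disjoint. So $X$ gets past (A) exactly when it is a code, $v$ is good and $|v|<\delta$. In case (B), the block of level $m+1$ starting at $|v|$ meets $s$, and therefore has $s$ as its parent. Let it end at $\delta'$. By the induction hypothesis, $w$ is defined and is a good code of length $\delta'$. Thus $\red$ applies, and the result is $X^s_{\delta'}$. In case (C), $v$ codes a proper initial segment of $t$ and $(f,a)$ is the following entry, so $\nxt$ and $\den$ apply.

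\smallskip
\emph{The value.} Call $\beta\in[\gamma,\delta]$ a \emph{cut} if there is no block $[\gamma',\delta')\subsetneq s$ with $\gamma'<\beta<\delta'$. Then $\gamma$ is a cut, and limits of cuts are cuts. Let $\beta<\delta$ be a cut, and consider $X=X^s_\beta$, which gets past (A).

If a block of level $m+1$ starts at $\beta$, its end $\delta'$ is a cut, and we saw that $\Gamma_{u,m}(X)=X^s_{\delta'}$. If not, $s$ is the smallest block containing $\beta$. Then $\beta+1$ is a cut, $\den$ yields $d^s(\beta)$, and $\Gamma_{u,m}(X)=X^s_{\beta+1}$.

Hence the stages of $\Gamma_{u,m}$ are of the form $X^s_\beta$ for cuts $\beta$, and they increase strictly until $\beta=\delta$. There the induction closes, by (A).
\end{proof}

Applying the lemma to the block $t$, we obtain
\[\Phi(F)=\nxt(\Eval(\emptyset,0)).\]
This is a computation in the total reading, and the proof of Theorem \ref{main} is complete.

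\section{Selection and reflection}\label{s.sel}
In this section we use the partial reading. Selection theorems are usually derived from stage comparison, following Gandy \cite{G}, and in \cite{N} the comparison is organised in 81 cases. With tasks we can instead run all the candidates in a single induction.

\begin{theorem}\label{t.sel}
There is a partial functional $\Sel$, computable in $\ci$ uniformly in $F$, with the following property. If some task in the sequence $\vec x=\{x_n\}_{n\in\N}$ terminates, then $\Sel(\vec x)=\{n\}\times V(x_n)$ for some $n$ such that $x_n$ terminates.
\end{theorem}
\begin{proof}
Write $(X)_n=\{k:\langle n,k\rangle\in X\}$. We define $\Sel$ by the recursion theorem. Put
\[\Gamma_{\vec x}(X)=\begin{cases}\Sel(\vec y)&\text{if $R(x_n,(X)_n)$ is \emph{call} $y_n$ for every $n$,}\\ \emptyset&\text{if one of these instructions is not a call.}\end{cases}\]
To compute $\Sel(\vec x)$, form $X=\ci(\Gamma_{\vec x})$ and find the least $n$ such that $R(x_n,(X)_n)$ is not a call. Carry out this instruction to obtain a value $Y$, and return $\{n\}\times Y$.

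We argue by induction on the least rank of a terminating task $x_k$ in $\vec x$. We claim that at each stage $X$ of $\Gamma_{\vec x}$, every $(X)_n$ is a memory reached by $x_n$. This holds initially and is preserved at limits. Suppose that it holds for $X$ and that all the instructions are calls. Then $y_k$ is a child of $x_k$, so it terminates with smaller rank. Hence $\Sel(\vec y)=\{n\}\times V(y_n)$ for some terminating $y_n$, and the next stage advances $x_n$ by one call. By Lemma \ref{l.task} a), that stage is strictly larger.

So the induction is defined, and it closes when some $x_n$ has reached its final instruction. Such an $x_n$ terminates, with the value that this instruction gives.
\end{proof}

Taking $x_n=(0,e,\vec f,n,\vec a)$ and using Lemma \ref{l.task} b), we get \emph{Gandy selection}: if $\{e\}(\vec f,n,\vec a)$ is defined for some $n$, we can compute such an $n$ from $e$, $\vec f$ and $\vec a$.

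We now drop the argument $F$. Let $\pi$ be the least ordinal that is not the order type of a well ordering of a set of integers computable in $\ci$. It is a countable limit ordinal. A property of ordinals is \emph{$\ci$-decidable} if $\ci$ decides the set of codes for ordinals with that property.

\begin{theorem}[{\cite[Theorem 3.7]{N}}]
Let $\mathbf P$ be $\ci$-decidable and true of $\pi$. Then every closed unbounded $C\subseteq\pi$ that is $\Sigma_1$ over $\LL_\pi$ has an element satisfying $\mathbf P$.
\end{theorem}
\begin{proof}
Let $C$ be defined by the $\Sigma_1$ formula $\varphi(\gamma,p)$, where $p\in\LL_\eta$ and $\eta<\pi$. Let $\mathbf Q(\alpha)$ say that $\alpha>\eta$ is a limit, that $\mathbf P(\alpha)$ holds, and that
\[\LL_\alpha\models\text{`there are arbitrarily large ordinals $\gamma$ with $\varphi(\gamma,p)$'}.\]
From a code for $\alpha$, $\E$ computes a code for $\LL_\alpha$ with its satisfaction relation. In particular $p$ has a code computable in $\ci$, and we can locate $p$ in the code for $\LL_\alpha$ by a $\Sigma^1_1$ isomorphism test. So $\mathbf Q$ is $\ci$-decidable, and it holds of $\pi$. If $\alpha<\pi$ satisfies $\mathbf Q$, then $C$ is unbounded in $\alpha$ by upward persistence, and thus $\alpha\in C$.

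Suppose that no $\alpha<\pi$ satisfies $\mathbf Q$. As in \cite{N}, we construct an induction that can stop only at $\pi$. Let $w$ be a reflexive well ordering of a set of integers, of type $\alpha$. If $\mathbf Q(\alpha)$, put $\Gamma(w)=w$. Otherwise select an $e$ such that $\lambda n.\{e\}(n)$ is total and codes a well ordering isomorphic to $w$, and let $\Gamma(w)$ be $w$ with $e$ added as a last element. Gandy selection applies because the condition on $e$ is semi-decidable: one use of S8.3 evaluates all the $\{e\}(n)$, and Lemma \ref{l.basic} decides the rest.

For each $\alpha<\pi$ there is such an $e$, and different ordinals get different indices. So stage $\alpha$ of $\Gamma$ is a well ordering of type $\alpha$ for all $\alpha\le\pi$, and the induction closes at $\pi$. Then $\ci(\Gamma)$ is a computable well ordering of type $\pi$, a contradiction.
\end{proof}

\section{Summary and an open problem}
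A computation in $\ci$ is a well founded tree of tasks, each of which only enlarges a set of integers. Its bracketed trace is an inductive procedure, and every inductive procedure can be evaluated with one induction for each block. The evaluation used only that $\ci$ decides $\pre$ and computes the four governing functions. So we obtain the same class of functionals whether these functions are required to be arithmetical, computable in $\E$, or computable in $\ci$.

Our traces open a block for every subcomputation, and we have made no attempt to economise on the nesting. This leaves the following question.

\begin{problem}
For $k\in\N$, consider the functionals defined by inductive procedures in which all blocks have level at most $k$. Do these classes increase strictly with $k$?
\end{problem}

\begin{thebibliography}{9}
\bibitem{G} R.\,O. Gandy, \emph{General recursive functionals of finite type and hierarchies of functions}, Ann. Fac. Sci. Univ. Clermont-Ferrand \textbf{35} (1967), 5--24.

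\bibitem{K59} S.\,C. Kleene, \emph{Recursive functionals and quantifiers of finite types I}, Trans. Amer. Math. Soc. \textbf{91} (1959), 1--52.

\bibitem{K62} S.\,C. Kleene, \emph{Turing-machine computable functionals of finite types II}, Proc. London Math. Soc. (3) \textbf{12} (1962), 245--258.

\bibitem{LN} J. Longley and D. Normann, \emph{Higher-Order Computability}, Springer, 2015.

\bibitem{Lu} R.\,S. Lubarsky, \emph{ITTMs with feedback}, in Ways of Proof Theory, Ontos, 2010; arXiv:1510.00691.

\bibitem{N} D. Normann, \emph{Computability and non-monotone induction}, arXiv:2006.03389 (2020); journal version in Computability (2024), doi:10.3233/COM-200321. Our numbering and comparisons refer to the arXiv text.

\bibitem{NS} D. Normann and S. Sanders, \emph{On the mathematical and foundational significance of the uncountable}, J. Math. Log. \textbf{19} (2019), 1950001.

\bibitem{RA} W. Richter and P. Aczel, \emph{Inductive definitions and reflecting properties of admissible ordinals}, in Generalized Recursion Theory, North-Holland, 1974, 301--381.

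\bibitem{W} P.\,D. Welch, \emph{A Turing machine model for Kleene Type 2 recursion}, arXiv:2606.24664 (2026).
\end{thebibliography}

\end{document}
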